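# Involution modules of Hecke algebras: unequal parameters, monotonicity and unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig constructed a module for the one-parameter Hecke algebra of any Coxeter group, spanned by the twisted involutions, with a bar operator and a canonical basis. We extend all three constructions to unequal parameters. We determine exactly when his formulas remain valid. Inserting roots of unity then covers all parameters in every irreducible finite or affine type except $F_4$ and $\tilde F_4$, where we prove that no such module exists for unequal parameters. For equal parameters we prove Marberg's monotonicity and unimodality conjectures for all Coxeter groups. The unimodality proof establishes the three-factor case of a conjecture of Elias and Williamson.

## 1. Results

Let $(W,S)$ be a Coxeter system of finite rank. Let $*$ be an automorphism of $W$ with square $1$ preserving $S$, and put $I=\{w:w^*=w^{-1}\}$.

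For $w\in I$ and $s\in S$ with $sw>w$, we define an *edge* $w\xrightarrow{s}z$ in $I$. If $sw=ws^*$, then $z=sw$ and the edge is *special*. Otherwise $z=sws^*$ and the edge is *ordinary*.

### 1.1 Previous work

Lusztig and Vogan [LV1] introduced the module, its bar operator and its canonical basis for Weyl groups. Lusztig [L, Theorems 0.1, 0.2, 0.4] constructed them for all $W$, with one parameter. Marberg [M3] classified one-parameter variants. The geometric constructions of [LV3] involve the particular unequal parameters arising from quasisplit groups. I know of no earlier version of Lusztig's theorems with independent parameters.

The strongest general positivity result I know is [LV2]. It proves Lusztig's Conjecture 9.12 (Marberg's Property A′), and its construction also gives positivity of structure constants (Property C′). Marberg [M1, M2] conjectured two stronger properties: monotonicity (B′) and unimodality (D′). He proved B′ for universal and dihedral groups, and checked both by computer for finite groups of small rank.

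### 1.2 Unequal parameters

Let $\Gamma$ be a totally ordered abelian group, $\mathcal A=\mathbb C[\Gamma]$, and $K$ its fraction field. Fix elements $v_s>1$ of $\Gamma$, equal on conjugate generators and satisfying $v_{s^*}=v_s$. Put $u_s=v_s^2$, and put $v_w=v_{s_1}\cdots v_{s_k}$ for a reduced expression of $w$. This includes independent parameters and all positive $*$-invariant weight functions.

Let $\mathcal H$ be the Hecke algebra over $\mathcal A$ with $(T_s+1)(T_s-u_s^2)=0$. Its bar involution conjugates $\mathbb C$, inverts $\Gamma$, and sends $T_s$ to $T_s^{-1}$.

Call $\{s,t\}$ *active* if $3\le m_{st}<\infty$ and some $w\in I$ satisfies $sw=ws^*$ and $tw=wt^*$. If $*=1$, the second condition is automatic.

**Definition.** A *phase function* is a map $c:S\to\{\zeta\in\mathbb C:|\zeta|=1\}$, equal on conjugate generators and $*$-invariant, such that for every active pair, with $m=m_{st}$:

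- **(P1)** if $m$ is odd, then $c_s^2=1$;
- **(P2)** if $m\equiv2\pmod 4$, then $(c_sc_t)^2=1$;
- **(P3)** if $4\mid m$, then either $(c_sc_t)^{m/2}=-1$, or else $c_s=c_t=\pm1$ and $u_s=u_t$.

Let $\Phi$ be the root system of the geometric representation, on which $*$ acts by $\alpha_s\mapsto\alpha_{s^*}$. Extend $c$ to $\Phi$ by $W$-invariance. For $z\in I$ put
$$\theta_z=z\circ *,\qquad \Phi_z=\{\beta\in\Phi:\theta_z\beta=-\beta\}.$$
A *plane* is a $W$-translate of a standard subsystem $\Phi_{s,t}$ with $m=m_{st}<\infty$. It is *skew* if $4\mid m$ and $(c_sc_t)^{m/2}=-1$.

For a special edge $w\xrightarrow{s}z$ we have $\alpha_s\in\Phi_z$. Define the *phase* of this edge by
$$\gamma(s,z)=\begin{cases}-c_s^{-1}&\text{if $\alpha_s$ lies in a skew plane contained in $\Phi_z$},\\ c_s&\text{otherwise.}\end{cases}$$

**Theorem A.** *Let $c$ be a phase function, and let $M$ be the free $\mathcal A$-module with basis $(a_w)_{w\in I}$.*

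1. *The following formulas, for each edge $w\xrightarrow{s}z$, make $M$ an $\mathcal H$-module. For an ordinary edge,*
$$T_sa_w=a_z,\qquad T_sa_z=(u_s^2-1)a_z+u_s^2a_w.$$
*For a special edge, with $\lambda=\gamma(s,z)u_s$,*
$$T_sa_w=\lambda a_w+(\lambda+1)a_z,\qquad T_sa_z=(u_s^2-\lambda-1)a_z+(u_s^2-\lambda)a_w.$$

2. *There is a unique additive map $m\mapsto\bar m$ on $M$ with $\overline{hm}=\bar h\bar m$ and $\overline{a_1}=a_1$. It is an involution, and*
$$\overline{a_w}=(-1)^{\ell(w)}T_{w^{-1}}^{-1}a_{w^{-1}}\in\omega_wv_w^{-2}a_w+\sum_{y<w}\mathcal Aa_y,$$
*where $\omega_w$ is a product of phases.*

3. *Choose square roots and put $a'_w=\omega_w^{1/2}v_w^{-1}a_w$. Let $\mathcal A_-=i\mathbb R\oplus\mathbb C[\Gamma_{<1}]$. There is a unique bar-invariant element $A_w\in a'_w+\sum_{y<w}\mathcal A_-a'_y$, and these elements form a basis. If $c=1$ and we take $\omega_w^{1/2}=1$, the lower coefficients lie in $\mathbb Z[\Gamma_{<1}]$.*

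Lusztig's three theorems are the case of equal parameters and $c=1$.

**Theorem B.**

1. *Lusztig's formulas, namely those of Theorem A(1) with $\lambda=u_s$, define a module if and only if $u_s=u_t$ for every active pair with $4\mid m_{st}$.*

2. *If $W$ is irreducible, finite or affine, and not of type $F_4$ or $\tilde F_4$, then a phase function exists for all parameters.*

3. *Let $W$ have type $F_4$ or $\tilde F_4$, with unequal parameters (so $*=1$). Over no field $K'\supseteq K$ is there a module with basis $(a_w)_{w\in I}$ such that $T_sa_w\in K'^\times a_z$ for every ordinary edge and $T_sa_w\in K'a_w+K'^\times a_z$ for every special edge.*

For example, realize $B_n$ by signed permutations, with sign change $s_0$ and $s_j=(j,j+1)$. The two-parameter module has $\gamma(s_0,z)=i$. For $j\ge1$, it has $\gamma(s_j,z)=-1$ if $z(j)=-j$, and $\gamma(s_j,z)=1$ otherwise.

### 1.3 Positivity

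Now take all $v_s=v$, $u=v^2$ and $c=1$. Write
$$A_w=v^{-\ell(w)}\sum_yP^\sigma_{y,w}(u)a_y,\qquad P^\pm_{y,w}=\tfrac12(P_{y,w}\pm P^\sigma_{y,w}),$$
where $P_{y,w}$ is the Kazhdan–Lusztig polynomial. Let $C_x=u^{-\ell(x)}\sum_yP_{y,x}(u^2)T_y$. Let $C'_x$ be the corresponding basis of the Hecke algebra with $u$ replaced by $v$. For $x\in W$ and $y\in I$ write
$$C_xA_y=\sum_z h^\sigma_{x,y;z}A_z,\qquad C'_xC'_yC'_{(x^*)^{-1}}=\sum_z\tilde h_{x,y;z}C'_z.$$
For $z\in I$ put $h^\pm_{x,y;z}=\frac12(\tilde h_{x,y;z}\pm h^\sigma_{x,y;z})$.

**Theorem C.** *Marberg's Properties B′ and D′ hold for every $(W,S,*)$:*

1. *If $y,z,w\in I$ and $y\le z$, then $P^\pm_{y,w}-P^\pm_{z,w}\in\mathbb N[u]$.*

2. *Each $h^\pm_{x,y;z}$ is a nonnegative integer combination of the sums $v^n+v^{n-2}+\dots+v^{-n}$ with $n\equiv\ell(y)+\ell(z)\pmod2$. In particular, it is symmetric and unimodal.*

Part (2) uses the following result, stated precisely in §5.

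**Theorem D.** *Relative hard Lefschetz and the relative Hodge–Riemann relations hold for every product $B_xB_yB_z$ of three indecomposable Soergel bimodules.*

Elias and Williamson proved the two-factor theorem and conjectured it for any number of factors [EW2, Theorem 3.3, Conjecture 3.4]. We extend their method, in which three factors occur with a simple reflection in the middle. We do not treat four or more factors.

## 2. Rank two orbits and their phases

Fix $s\ne t$ with $m=m_{st}<\infty$. Call a connected component of $I$ under the $s$- and $t$-edges an *orbit*.

By [L, 1.4], an orbit is a polygon formed by two chains from its bottom element $b$ to its top element. The labels alternate along each chain. One chain starts with $s$ and the other with $t$. Up to interchanging $s$ and $t$, the possibilities are:

| Type | $m$ | Edges per chain | Special edges |
|---|---|---|---|
| I | any | $m$ | none |
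| II | any | $m$ | first of the $s$-chain, last of the $t$-chain |
| III | $2k+1$ | $k+1$ | first of each chain |
| IV | $2k+1$ | $k+1$ | last of each chain |
| V | $2k$ | $k+1$ | first and last of each chain |
| VI | $2k$ | $k$ | none |

In type VI we have $sb=bt^*$, so $u_s=u_t$. A pair with $m\ge3$ is active exactly when it has an orbit of type III, IV or V.

We will use the standard fact that **$\Phi_z$ is $W$-conjugate to a finite standard parabolic subsystem**. To see this, note that $\theta_{xz(x^*)^{-1}}=x\theta_zx^{-1}$, so we may assume $z$ has minimal length in its twisted conjugacy class. Let $J$ be its left descent set. Then $W_J$ is finite, $\theta_z\alpha_r=-\alpha_r$ for $r\in J$, and $\theta_z\alpha_r$ is positive for $r\notin J$. If $\beta=\sum n_r\alpha_r\in\Phi_z$ is positive, then
$$0=\beta+\theta_z\beta=\sum_{r\notin J}n_r(\alpha_r+\theta_z\alpha_r).$$
Thus $n_r=0$ for $r\notin J$, and $\Phi_z=\Phi_J$.

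The planes in $\Phi_z$ are therefore its rank two parabolic subsystems. Those with $m\ge3$ are conjugate to planes of active pairs, so (P1)–(P3) apply to them.

**Lemma 1.** *In types II, III and IV, the two special edges have equal phases. In types III and IV this phase is $\pm1$. In type V, with top element $z$,*

- *if $m=2$, then $\gamma(s,sb)=\gamma(s,z)$;*
- *if $m>2$ and $\Phi_{s,t}$ is not skew, then $\gamma(s,sb)=\gamma(s,z)=c_s$;*
- *if $\Phi_{s,t}$ is skew, then $\gamma(s,sb)=c_s$ and $\gamma(s,z)=-c_s^{-1}$.*

*The same statements hold for $t$.*

*Proof.* The phase $\gamma(r,z)$ depends only on the $W$-orbit of $(\alpha_r,\theta_z)$. In type II, the alternating word $\cdots st$ of length $m-1$ carries the pair attached to the lower special edge to that of the upper one. In types III and IV, use an element of $W_{s,t}$ carrying $\alpha_s$ to $\alpha_t$. It commutes with $\theta_b$ in type III, and with $\theta_z$ for the top element $z$ in type IV. The value is $\pm1$ by (P1).

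In type V, choose $\beta\in\Phi_{s,t}$ orthogonal to $\alpha_s$. The maps $\theta_{sb}$ and $\theta_z$ agree on $\beta^\perp$ and act on $\beta$ by $+1$ and $-1$ respectively. Hence
$$\Phi_{sb}=\Phi_z\cap\beta^\perp.$$
The assertions are immediate if $c_s^2=-1$, or if $\alpha_s$ lies in no skew plane of $\Phi_z$. Assume neither holds. Let $Q\subseteq\Phi_z$ be a skew plane through $\alpha_s$, and let $\Psi$ be the irreducible component of $\Phi_z$ containing it.

By the classification of finite Coxeter groups, either $\Psi=Q$, or $Q$ has type $B_2$ and $\Psi$ has type $B_n$ ($n\ge3$) or $F_4$. By (P1), $c^2=1$ on every root in an $A_2$-plane of $\Psi$. Since $Q$ is skew, this excludes $F_4$. In type $B_n$ it forces $c^2=-1$ on the roots $\pm e_j$. Thus $\alpha_s$ is proportional to some $e_j\pm e_l$, and $Q$ spans $\langle e_j,e_l\rangle$.

In both remaining cases, $Q$ is the only plane of $\Phi_z$ through $\alpha_s$ whose label is even and greater than $2$. Moreover, a root of $\Phi_z\setminus Q$ orthogonal to $\alpha_s$ is orthogonal to $Q$.

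If $m>2$, it follows that $\Phi_{s,t}=Q\not\subseteq\Phi_{sb}$, which gives the third assertion. If $m=2$, then $\beta=\pm\alpha_t\notin Q$. Hence $Q\subseteq\Phi_{sb}$, and both phases equal $-c_s^{-1}$. ∎

## 3. Proof of Theorem A

### 3.1 Rank two identities

On the span of the endpoints of an $s$-edge, $T_s$ has trace $u_s^2-1$ and determinant $-u_s^2$. So the quadratic relation holds.

We check the braid relation over $K$, one orbit at a time. Put $\tau_r=u_r^{-1}T_r$ and $h_r=u_r-u_r^{-1}$. The span of an orbit is a module, generated by $a_b$, over
$$\mathcal F=K\langle\tau_s,\tau_t\rangle/(\tau_s^2-h_s\tau_s-1,\ \tau_t^2-h_t\tau_t-1).$$
Let $\mathbf s_j=\cdots\tau_t\tau_s$ and $\mathbf t_j=\cdots\tau_s\tau_t$ be the alternating products with $j$ factors. Put $\Delta_j=\mathbf s_j-\mathbf t_j$ and $D=\Delta_2$.

Take $r=s$ if $m$ is even. Take $r=t$ if $m$ is odd, in which case $h_s=h_t$. Then
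$$\Delta_m\tau_s=\mathbf t_{m-1}+h_s\mathbf s_m-\mathbf s_{m+1}=-\tau_r^{-1}\Delta_m.$$
There is a symmetric identity for $\tau_t$. Thus the kernel of $\Delta_m$ is a submodule, and **it suffices to prove $\Delta_ma_b=0$**.

Define polynomials by $[0]_y=0$, $[1]_y=1$ and $[j+1]_y=y[j]_y-[j-1]_y$. They satisfy
$$[2j]=([j+1]-[j-1])[j],\qquad [2j+1]=([j+1]+[j])([j+1]-[j]).\tag{1}$$

The element
$$Z=\tau_s\tau_t+(\tau_s\tau_t)^{-1}=\tau_s\tau_t+\tau_t\tau_s-h_s\tau_t-h_t\tau_s+h_sh_t$$
is symmetric in $s,t$. It is central, because $f_r=\tau_r-h_r/2$ has scalar square and $Z=f_sf_t+f_tf_s+h_sh_t/2$. From $(\tau_s\tau_t)^j=[j]_Z\tau_s\tau_t-[j-1]_Z$ we obtain
$$\Delta_{2j}=[j]_ZD,\qquad \mathbf t_{2j-1}=[j]_Z\tau_t-[j-1]_Z\tau_s^{-1}.\tag{2}$$

If $h_s=h_t$, put $Y=\tau_s+\tau_t^{-1}=\tau_t+\tau_s^{-1}$. Then $Y\Delta_j=\Delta_{j+1}+\Delta_{j-1}$ for $j\ge1$, so
$$\Delta_j=[j]_Y\Delta_1.\tag{3}$$

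### 3.2 The braid relation

Along an ordinary edge $w\xrightarrow{r}z$ we have $a_z=u_r\tau_ra_w$. Along a special edge with phase $\gamma$ we have
$$a_z=\frac{u_r}{1+\gamma u_r}(\tau_r-\gamma)a_w.$$
The two chains give two expressions for the top basis vector. Subtracting and rescaling gives a relation $Xa_b=0$. We show that $\Delta_m\in\mathcal FX$.

Outside the skew case, Lemma 1 shows that the scalar factors on the two chains agree. Expanding gives:

| Type | $X$ |
|---|---|
| I; II; V with $m=2$ | $\Delta_m$ |
| III | $\Delta_{k+1}+\gamma\Delta_k$, with $\gamma=\pm1$ |
| IV | $\Delta_{k+1}-\gamma\Delta_k$, with $\gamma=\pm1$ |
| V with $m>2$, not skew | $\Delta_{k+1}-c_sc_t\Delta_{k-1}$ |
| VI | $\Delta_k$ |

In types III, IV and VI we have $h_s=h_t$, so (1) and (3) give $\Delta_m\in\mathcal FX$. The same holds in the non-skew type V with $k$ even, where (P3) gives $h_s=h_t$ and $c_sc_t=1$.

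In type V with $k=2n+1>1$, condition (P2) and (2) give $X=([n+1]_Z\mp[n]_Z)D$. Since $\Delta_m=[2n+1]_ZD$, identity (1) again applies.

It remains to treat the skew case, with $m=4n$. Write $\xi=c_s$ and $\eta=c_t$, and put
$$\mu=(h_s-\xi+\xi^{-1})^{-1},\qquad \nu=(h_t-\eta+\eta^{-1})^{-1}.$$
Since $(1+\xi u_s)(1-\xi^{-1}u_s)=-u_s/\mu$, the scalar factors on the chains are $-(u_su_t)^n\mu$ and $-(u_su_t)^n\nu$. Thus
$$X=\mu(\tau_s+\xi^{-1})\mathbf t_{2n-1}(\tau_s-\xi)-\nu(\tau_t+\eta^{-1})\mathbf s_{2n-1}(\tau_t-\eta).$$
We have $\mu(\tau_s+\xi^{-1})(\tau_s-\xi)=\tau_s$ and $\tau_t(\tau_s-\xi)=(\tau_s-\xi)\tau_t+D$. By (2), the first term of $X$ equals
$$[n]_Z\bigl(\tau_s\tau_t+\mu(\tau_s+\xi^{-1})D\bigr)-[n-1]_Z.$$
The second term is symmetric, with $D$ replaced by $-D$. Therefore
$$X=(\kappa+\mu\tau_s+\nu\tau_t)[n]_ZD,\qquad \kappa=\mu\xi^{-1}+\nu\eta^{-1}-1.$$

Using $\mu h_s=1+\mu(\xi-\xi^{-1})$ and $\nu h_t=1+\nu(\eta-\eta^{-1})$, we compute
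$$\begin{aligned}
&(\kappa-\mu\tau_s^{-1}-\nu\tau_t^{-1})(\kappa+\mu\tau_s+\nu\tau_t)\\
&\quad=\kappa(\kappa+\mu h_s+\nu h_t)-\mu^2-\nu^2+\mu\nu(h_sh_t-Z)\\
&\quad=\mu\nu(z_0-Z),\qquad\text{where } z_0=\xi\eta+(\xi\eta)^{-1}.
\end{aligned}$$
Hence $(Z-z_0)[n]_ZD\in\mathcal FX$.

The value of $[n+1]-[n-1]$ at $z_0$ is $(\xi\eta)^n+(\xi\eta)^{-n}$. This vanishes because $(\xi\eta)^{2n}=-1$. Therefore
$$\Delta_m=([n+1]_Z-[n-1]_Z)[n]_ZD\in\mathcal FX.$$
This proves part (1).

### 3.3 The bar operator

We follow [L, §3]. Define a semilinear map by $\psi(a_w)=\epsilon_wT_{w^*}^{-1}a_{w^*}$, where $\epsilon_w=(-1)^{\ell(w)}$. We claim that $\psi T_s=T_s^{-1}\psi$.

By the quadratic relation, if this identity holds on a vector, it holds on the image of that vector under $T_s$. Working over $K$, it therefore suffices to check it on $a_w$ for each edge $w\xrightarrow{s}z$.

For an ordinary edge, $T_{z^*}=T_{s^*}T_{w^*}T_s$ and $a_{z^*}=T_{s^*}a_{w^*}$. These give $\psi(a_z)=T_s^{-1}\psi(a_w)$.

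For a special edge, $T_{z^*}=T_{s^*}T_{w^*}=T_{w^*}T_s$. The edge $w^*\xrightarrow{s^*}z^*$ has the same $\lambda$, and $\bar\lambda=\lambda^{-1}$. Hence
$$\psi(T_sa_w)=\epsilon_w\lambda^{-1}T_{z^*}^{-1}\bigl(T_{s^*}a_{w^*}-(1+\lambda)a_{z^*}\bigr)=\epsilon_wT_{z^*}^{-1}a_{w^*}=T_s^{-1}\psi(a_w).$$
This proves the claim. Since $a_1$ generates $K\otimes M$, uniqueness and $\psi^2=1$ follow.

For triangularity, use induction along an edge $w\xrightarrow{s}z$. The vector $\overline{a_z}$ is a $K$-combination of $\overline{a_w}$ and $T_s\overline{a_w}$. By the lifting property of the Bruhat order, it is supported on elements $\le z$. Its leading coefficient is that of $\overline{a_w}$ multiplied by $u_s^{-2}$ for an ordinary edge, and by $\gamma(s,z)u_s^{-1}$ for a special edge. This proves part (2).

### 3.4 The canonical basis

We have $\overline{a'_w}\in a'_w+\sum_{y<w}\mathcal Aa'_y$. Also, $\mathcal A$ is the direct sum of $\mathcal A_-$ and its subring of bar-invariant elements.

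Suppose $A_y$ is constructed for all $y<w$. Start with $\frac12(a'_w+\overline{a'_w})$. In decreasing order of length, subtract bar-invariant multiples of the $A_y$ to put each lower coefficient in $\mathcal A_-$. This constructs $A_w$. A maximal nonzero coefficient in the difference of two solutions would be bar-invariant and lie in $\mathcal A_-$, which is impossible. So $A_w$ is unique.

If $c=1$, then by induction $\overline{a'_w}-a'_w=\sum_{y<w}f_yA_y$ with $f_y=-\bar f_y\in\mathbb Z[\Gamma]$. Write $f_y=p_y-\bar p_y$ with $p_y\in\mathbb Z[\Gamma_{<1}]$. Then $A_w=a'_w+\sum p_yA_y$, which proves integrality. ∎

## 4. Proof of Theorem B

The dihedral Hecke algebras over $K$ are split semisimple [GP, §8.3]. Besides their linear characters, they have two-dimensional simple modules indexed by $0<j<m/2$. On these, $\tau_r$ has trace $h_r$, and $Z$ acts by $\operatorname{tr}(\tau_s\tau_t)=2\cos(2\pi j/m)$.

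**Part (1).** If the condition holds, $c=1$ is a phase function.

Conversely, suppose the formulas define a module. An active pair with $4\mid m$ has an orbit of type V. The sum of its basis vectors affords the character $T_r\mapsto u_r^2$. By semisimplicity, there is a nonzero linear functional affording this character. It is nonzero on the generator $a_b$.

An ordinary $r$-edge multiplies its value by $u_r^2$, and a special one by $u_r(u_r-1)/(u_r+1)$. Comparing the two chains gives
$$\left(\frac{u_s-1}{u_s+1}\right)^2=\left(\frac{u_t-1}{u_t+1}\right)^2.$$
Thus $u_s=u_t^{\pm1}$. Both exceed $1$, so $u_s=u_t$.

**Part (2).** Take $c=1$ if the parameters are equal or no finite $m_{st}$ is divisible by $4$. For $I_2(m)$ with $4\mid m$ and unequal parameters, we have $*=1$; take $(c_s,c_t)=(1,e^{2\pi i/m})$. The remaining types are $B_n$ ($n\ge3$), $\tilde B_n$ and $\tilde C_n$. Take $c=i$ on every leaf of the diagram attached by a bond labelled $4$, and $c=1$ elsewhere.

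**Part (3).** By restriction it suffices to treat $F_4$. Suppose such a module exists. For a special edge $w\xrightarrow{s}z$, let $g(s,z)\in K'$ be the coefficient of $a_w$ in $\tau_sa_w$.

By the quadratic relation, the endpoints of each $s$-edge span a subspace on which $\tau_s$ has trace $h_s$. Each orbit therefore spans a cyclic module generated by $a_b$. This vector is killed by $X=X_s-\nu X_t$ for some $\nu\ne0$. Here $X_s$ and $X_t$ are the products along the two chains of the factors $\tau_r$ or $\tau_r-g$.

*Step 1: type II, and type V with $m=2$.* The orbit module has dimension $2m$, so it is the regular module and $X=0$ in the dihedral Hecke algebra. Comparing coefficients shows that opposite special edges have equal $g$.

*Step 2: types III and IV with $m=3$.* Let $\xi,\eta$ be the two values of $g$, and put $h=h_s=h_t$. A four-dimensional cyclic module is either twice the two-dimensional simple module or the sum of all three simple modules.

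In the first case, $(Z+1)a_b=0$. The span of $1,\tau_s,\tau_t,\tau_s\tau_t,\tau_t\tau_s$ maps onto the orbit module with one-dimensional kernel, so $Z+1$ is a multiple of $X$. This is impossible: their constant terms are $h^2+1$ and $0$ respectively.

So both linear characters kill $X$. This says that $p-\xi=\nu(p-\eta)$ for both $p=u_s$ and $p=-u_s^{-1}$, whence $\xi=\eta$. Summing the products of diagonal entries gives
$$h^2+\xi\eta=\operatorname{tr}(\tau_s\tau_t)=u_s^2+u_s^{-2}-1=h^2+1.$$
Thus $\xi=\eta=\pm1$.

*Step 3.* Number the generators of $F_4$ along the diagram. Put $s=s_2$, $t=s_3$ and $z=stst$. We claim that
$$\xi=g(s,s),\quad \eta=g(t,t),\quad \xi'=g(s,z),\quad \eta'=g(t,z)$$
all lie in $\{\pm1\}$. For $\xi$ and $\eta$, apply Step 2 to the $\{s_1,s_2\}$- and $\{s_3,s_4\}$-orbits of $1$.

For $\xi'$, realize $\langle s_1,s_2,s_3\rangle$ by signed permutations, with $s_1=(12)$, $s_2=(23)$ and $s_3=\operatorname{diag}(1,1,-1)$. Then $z=\operatorname{diag}(1,-1,-1)$. Apply Step 1 first to $\{s_1,s_2\}$ and then to $\{s_1,s_3\}$, and finish with Step 2:
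$$g(s_2,z)=g\bigl(s_1,\operatorname{diag}(-1,-1,1)\bigr)=g\bigl(s_1,\operatorname{diag}(-1,-1,-1)\bigr)=\pm1.$$
The argument for $\eta'$ is symmetric.

*Step 4.* On the six-dimensional module spanned by the $\{s,t\}$-orbit of $1$,
$$\operatorname{tr}\tau_s=3h_s,\qquad \operatorname{tr}\tau_t=3h_t,\qquad \operatorname{tr}(\tau_s\tau_t)=h_sh_t+\xi\eta+\xi'\eta'.$$
Being cyclic, this module contains the two-dimensional simple module either twice or once.

If twice, the first two traces force its two linear constituents to have values $(p,q)$ and $(-p^{-1},-q^{-1})$, with $p=u_s$ and $q\in\{u_t,-u_t^{-1}\}$. The third trace gives $\xi\eta+\xi'\eta'=p/q+q/p$. The left side is an integer. The right side is nonconstant, since $u_s\ne u_t^{\pm1}$. This is a contradiction.

If once, all four linear characters occur, and the third trace gives $\xi\eta+\xi'\eta'=0$. So $\xi=\xi'$ or $\eta=\eta'$; by symmetry assume the former. All four characters kill
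$$X=(\tau_s-\xi)\tau_t(\tau_s-\xi)-\nu(\tau_t-\eta')\tau_s(\tau_t-\eta).$$
Hence $(p-\xi)^2/p=p+p^{-1}-2\xi$ has the same value at $p=u_s$ and $p=-u_s^{-1}$. This is again a contradiction. ∎

## 5. Relative hard Lefschetz for three factors

We use the conventions of [EW2, §2]. Thus $R$ is the polynomial ring of Soergel's real realization, with linear forms in degree $2$, and $B_x$ is the self-dual indecomposable Soergel bimodule. Tensor products carry their intersection forms. Fix a dominant regular linear form $\rho$.

Let $V$ be a finite-dimensional graded real vector space with a nondegenerate symmetric graded form and a self-adjoint operator $L$ of degree $2$. Say that $V$ satisfies $\mathrm{HR}(n)$ if it lives in degrees congruent to $n$ modulo $2$ and, for every $d\ge0$ of that parity:

- $L^d:V^{-d}\to V^d$ is bijective;
- $\langle e,L^de'\rangle$ is $(-1)^{(n-d)/2}$-definite on the primitive space $V^{-d}\cap\ker L^{d+1}$.

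This is an open condition on the form and the operator. A tensor product of spaces satisfying $\mathrm{HR}(n)$ and $\mathrm{HR}(n')$ satisfies $\mathrm{HR}(n+n')$ for $L\otimes1+1\otimes L'$. After decomposing into Lefschetz strings, this is the classical statement for $\mathbb P^j\times\mathbb P^k$.

We use four published results.

**(S1)** [EW2, §2]. Every Soergel bimodule has a decomposition
$$B\cong\bigoplus_{w,j}H_w^j(B)\otimes B_w(-j),$$
where the multiplicity spaces $H^j_w$ are additive functors. A map of degree $k$ has no components from index $j$ to index $j'>j+k$. Its components with $j'=j+k$ are the induced maps on multiplicity spaces. Left and right multiplication by linear forms induce zero.

A polarization, meaning a nondegenerate invariant symmetric form, has no components with $j+j'<0$. Its components with $j+j'=0$ give nondegenerate forms on the $H_w^\bullet(B)$, compatibly with adjoints.

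**(S2)** [EW2, Theorem 3.3]. The space $H_w^\bullet(B_xB_y)$ satisfies $\mathrm{HR}(\ell(x)+\ell(y)-\ell(w))$ for multiplication by $\rho$ between the factors.

**(S3)** [EW1, §6; EW2, §4]. The minimal Rouquier complex $F_x$ begins in cohomological degree $0$ with a map $d_x:B_x\to G_x(1)$, where $G_x$ is a sum of unshifted $B_{x'}$ with $x'<x$. One can polarize $G_x$ so that the multiplicity space of $B_{x'}$ is $(-1)^{(\ell(x)-1-\ell(x'))/2}$-definite and
$$d_x^*d_x(e)=e\rho-x(\rho)e.$$
Another choice, with the same signs, gives $d_x^*d_x(e)=\rho e-e\,x^{-1}(\rho)$.

**(S4)** [EW1, Lemma 6.6, and its left–right mirror]. Tensoring on either side with $F_s$ preserves the class of complexes homotopy equivalent to one whose $i$th term is a sum of bimodules $B_w(k)$ with $k\le i$.

Let $\rho_1$ and $\rho_2$ denote multiplication by $\rho$ in the first and second gaps of a triple product.

**Theorem D (precise form).** *Let $x,y,z,w\in W$ and $a,b>0$. Then $V=H_w^\bullet(B_xB_yB_z)$, with $L=a\rho_1+b\rho_2$, satisfies $\mathrm{HR}(n)$ for $n=\ell(x)+\ell(y)+\ell(z)-\ell(w)$.*

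*Proof.* We use induction on $\ell(x)+\ell(z)$. The argument includes the base case, since $G_1=0$.

*Hard Lefschetz.* Use the first choice in (S3) for $x$ and the second for $z$. Put
$$V'=H_w^\bullet(G_xB_yB_z\oplus B_xB_yG_z),\qquad \delta=(\sqrt a\,d_x\otimes1\otimes1,\ \sqrt b\,1\otimes1\otimes d_z).$$
The map $\delta:V\to V'$ has degree $1$ and commutes with $L$. Outer multiplications induce zero, so $\delta^*\delta=L$ on $V$. By induction and the signs in (S3), $V'$ satisfies $\mathrm{HR}(n-1)$.

Let $d>0$. By (S4), $F_xB_yF_z$ is homotopy equivalent to a complex whose degree zero term is killed by $H_w^{-d}$. Hence the complex $H_w^{-d}(F_xB_yF_z)$ has no cohomology in degree zero. It has no terms in negative degrees, so its first differential is injective. Thus $\delta$ is injective on $V^{-d}$.

Suppose $e\in V^{-d}$ and $L^de=0$. Then $\delta e$ is primitive of degree $-(d-1)$, and
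$$\langle\delta e,L^{d-1}\delta e\rangle=\langle e,L^de\rangle=0.$$
Definiteness gives $\delta e=0$, so $e=0$. Since $\dim V^{-d}=\dim V^d$, hard Lefschetz holds for all $a,b>0$.

*Signs.* The primitive spaces now vary continuously with $(a,b)$, and their Lefschetz forms are nondegenerate. It therefore suffices to find the signs for one pair $(a,b)$.

Choose a decomposition $B_xB_y=\bigoplus_{p,j}U_p^j\otimes B_p(-j)$ as in (S1). For $\varepsilon>0$, let $g_\varepsilon$ multiply the summands of index $j$ by $\varepsilon^j$, and extend it to $B_xB_yB_z$. It commutes with $\rho_2$. Transporting the form and the operator $\varepsilon^2\rho_1+\rho_2$ by $g_\varepsilon$ gives
$$\langle g_\varepsilon(\cdot),g_\varepsilon(\cdot)\rangle,\qquad \varepsilon^2g_\varepsilon^{-1}\rho_1g_\varepsilon+\rho_2.$$
The $(j,j')$ component of the form is multiplied by $\varepsilon^{j+j'}$. The component of $\rho_1$ from $j$ to $j'$ is multiplied by $\varepsilon^{j+2-j'}$. By (S1), both have limits as $\varepsilon\to0$. On $V$, the limit is the orthogonal sum
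$$\bigoplus_pU_p^\bullet\otimes H_w^\bullet(B_pB_z)$$
with its tensor product forms and operators.

By (S2), each summand satisfies $\mathrm{HR}(n)$. By openness, so does $V$ with the operator $\varepsilon^2\rho_1+\rho_2$ for small $\varepsilon>0$. ∎

## 6. Proof of Theorem C

We recall the construction of [LV2, §3, Theorem 6.2 and §6.3]. Choose the realization so that $*$ acts on it, with $\alpha_s^*=\alpha_{s^*}$. Let $B^\sharp$ be the bimodule $B$ with its left and right actions interchanged and twisted by $*$. Then $B_x^\sharp\cong B_{(x^*)^{-1}}$. For $w\in I$ there is a normalized linear involution $\phi_w$ of $B_w$ satisfying
$$\phi_w(rer')=r'^*\phi_w(e)r^*.$$
Let $R_y$ be the standard bimodule attached to $y$. Their results give the following two interpretations.

**(T1)** Put $E_y=\operatorname{Hom}^\bullet(B_w,R_y)\otimes_R\mathbb R$. For $y\in I$, the map $f\mapsto(y\circ*)f\phi_w$ induces an involution of $E_y$. Its eigenspaces satisfy
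$$P^\pm_{y,w}(v^2)=\sum_j\dim(E_y^\pm)_j\,v^{\ell(w)-j}.$$

**(T2)** For $y,z\in I$, the map
$$\phi(e\otimes e'\otimes e'')=e''\otimes\phi_y(e')\otimes e$$
on $B_xB_yB_x^\sharp$, together with $\phi_z$, induces an involution of $V=H_z^\bullet(B_xB_yB_x^\sharp)$. Its eigenspaces satisfy
$$h^\pm_{x,y;z}=\sum_j\dim(V^\pm)^j\,v^{-j}.$$

**Monotonicity.** We adapt the argument of Braden and MacPherson [BM] so that it respects the involutions.

By Fiebig [F], $B_w$ is the module of global sections of the Braden–MacPherson sheaf $\mathcal B$ on the Bruhat graph. Each stalk $\mathcal B^y$ is a sum of shifts of $R_y$. The map $B_w\to\mathcal B^y$ is surjective, and every bimodule map $B_w\to R_y$ factors through it. For a Bruhat edge $y<y'$, the edge module is the quotient of $\mathcal B^{y'}$ by a linear form.

Put $\bar{\mathcal B}^y=\mathcal B^y\otimes_R\mathbb R$, and let $\operatorname{ev}:R_y\to\mathbb R$ be evaluation at $0$. The map $f\mapsto\operatorname{ev}\circ f$ identifies $E_y$ with the space of linear functionals on $B_w$ that factor through $\bar{\mathcal B}^y$.

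Along a Bruhat edge $y<y'$, the compatibility of sections shows that $B_w\to\bar{\mathcal B}^{y'}$ factors through $\bar{\mathcal B}^y$. Following a chain in $W$, we obtain an inclusion of spaces of functionals
$$E_z\subseteq E_y\qquad(y\le z).$$

For $y\in I$ we have $\operatorname{ev}\circ(y\circ*)=\operatorname{ev}$. So the involution in (T1) is simply precomposition with $\phi_w$, which does not depend on $y$. Therefore $E_z^\pm\subseteq E_y^\pm$ whenever $y\le z$ in $I$. Taking graded dimensions proves part (1).

**Unimodality.** Replacing $\rho$ by $\rho+\rho^*$, assume that $\rho^*=\rho$. Then $\phi$ interchanges $\rho_1$ and $\rho_2$. Hence $L=\rho_1+\rho_2$ commutes with the involution in (T2).

By Theorem D, $L$ satisfies hard Lefschetz on $V$, and therefore on each of $V^+$ and $V^-$. Both spaces live in degrees congruent to $\ell(y)+\ell(z)$ modulo $2$. Their decompositions into Lefschetz strings give part (2). ∎
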